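# Every nonzero noise forces blow-up of the corotational harmonic map flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hocquet proved that a non-degenerate noise makes the 1-corotational harmonic map flow from the disc to the sphere blow up with positive probability, and left almost sure blow-up as an open problem. We prove almost sure blow-up for every nonzero noise, including noise of rank one supported away from the origin. The supremum of the blow-up times over all initial and boundary data has an exponential tail, and it is arbitrarily small with positive probability. Our bounds have the optimal form for large times, small times and small noise. For equivariance index at least two, the stochastic flow never blows up. The main tool is a universal a priori bound for solutions that stay continuous.

## 1. Introduction

### 1.1 Previous results

Let $k\ge1$ be an integer and $L=\partial_r^2+r^{-1}\partial_r$. We consider maps $u(t,re^{i\alpha})=(e^{ik\alpha}\sin h(t,r),\cos h(t,r))$ from the unit disc to $\mathbb S^2$, where

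$$
dh=\Big(Lh-\frac{k^2\sin 2h}{2r^2}\Big)dt+\sigma\,dW,\qquad h(0)=h_0,\quad h(t,0)=0,\quad h(t,1)=h_0(1).\tag{1}
$$

Here $\sigma>0$ and $W$ is a radial Wiener process. For $k=1$ and $h_0(1)=0$ this is the stochastic harmonic map flow of Hocquet [H].

The best previous blow-up result for (1) that I know is [H, Theorem 1.2]. In the notation of §1.2, it assumes that $k=1$, that $h_0\in V^\beta$ with $2<\beta<4$, and that $W$ takes values in $V^{\beta'}$ with $\beta'>\beta$. It also assumes that the covariance of $W$ is injective. The conclusion is that, for each $T>0$, the solution blows up by time $T$ with positive probability. No quantitative or uniform bound is given. Almost sure blow-up is posed as an open problem in [H, Closing remark 3.1].

Without noise, the following is known.

- For $k=1$, solutions with $|h_0|\le\pi$ are global (Chang–Ding [CD]), and solutions with $|h_0(1)|>\pi$ blow up (Chang–Ding–Ye [CDY]).
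- For $k=1$, Xiang [X] showed that a boundary control can make any nonnegative datum blow up before a prescribed time. He notes that sign-changing data need a new argument.
- For $k\ge2$ there is no finite-time blow-up. On the disc this is due to Grotowski–Shatah [GS] for restricted data and to Samuelian [Sa] in general. On the plane it is due to Kim–Merle [KM] for $k\ge3$ and to Jeong–Kim [JK] for $k=2$.

### 1.2 Setting

Put $A=L-k^2/r^2$ and $F(x)=x-\frac12\sin2x$. The drift in (1) is

$$\mathcal N(h)=Ah+k^2F(h)/r^2 .$$

The function $F$ is odd and increasing, and $0\le F(x)\le\min(2x,\frac23x^3)$ for $x\ge0$.

The map $f\mapsto f/r^k$ identifies $L^2((0,1),r\,dr)$ with the radial $L^2$ functions on the unit ball of $\mathbb R^{2k+2}$, and it turns $A$ into the Laplacian. We give $A$ the Dirichlet condition and set $V^s=D((-A)^{s/2})$. For $k=1$ these are the spaces of [H]. Let

$$X=\{f:\ f/r^k\text{ extends continuously to }[0,1]\},\qquad \|f\|_X=\sup_r|f(r)|/r^k,$$

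and $X_0=\{f\in X:f(1)=0\}$. By Sobolev embedding, $V^s\subset X_0$ for $s>k+1$. The heat semigroup $e^{tA}$ is contractive on $X$, and it is strongly continuous and exponentially decaying on $X_0$.

Throughout the paper the noise is

$$W=\sum_jB_jg_j,\qquad \sum_j\|g_j\|_{V^s}^2<\infty\quad\text{for some }s>k,\tag{2}$$

with independent real Brownian motions $B_j$. For $k=1$ this is less regularity than [H] requires.

The stochastic convolutions $Z_a(t)=\int_a^te^{(t-t')A}dW(t')$ have continuous paths in $V^{s'}$ for every $s'<s+1$, by the factorization method [DPZ, Ch. 5]. Hence they have continuous paths in $X_0$. Put

$$S=\sup_{0\le t\le1}\|Z_0(t)\|_X,\qquad q(\sigma)=\mathbb P(\sigma S\le1).$$

We have $q(\sigma)>0$, because a centred Gaussian measure on a separable Banach space charges every centred ball. Fernique's theorem gives $\mathbb P(S>x)\le Ce^{-cx^2}$.

The map $h\mapsto F(h)/r^2$ is Lipschitz on bounded subsets of $X$. So for $h_0\in X$ and $\gamma=h_0(1)$, the contraction principle gives, path by path, a unique maximal solution $h\in C([0,\tau);X)$ of

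$$h(t)=\gamma r^k+e^{tA}(h_0-\gamma r^k)+k^2\int_0^te^{(t-t')A}\frac{F(h(t'))}{r^2}\,dt'+\sigma Z_0(t).$$

If the lifetime $\tau=\tau(h_0)$ is finite, then $\|h(t)\|_X$ is unbounded as $t\uparrow\tau$. As usual, the lifetime is lower semicontinuous in $(h_0,Z_0)$. Since $X$ is separable,

$$\tau^*=\sup_{h_0\in X}\tau(h_0)$$

is a random variable. Under the hypotheses of [H], $\tau(h_0)$ is the blow-up time considered there (Remark 11).

### 1.3 New results

To discuss times after blow-up, call $h\in C((0,\infty)\times(0,1])$ a *weak solution* if $h(t,1)$ is constant and the differential equation in (1) holds in distributions on $(0,\infty)\times(0,1)$ for the given path of $W$. Nothing is required at $r=0$. A time $t>0$ is *singular* if there is no open interval around $t$ on which $u$ extends to a jointly continuous map on the whole disc.

**Theorem 1.** *Let $k=1$ and suppose that at least one $g_j$ is nonzero. There is a constant $C$, depending only on $(g_j)$, such that the following hold with*

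$$p(T)=q(\sigma)\exp\big(-\sigma^{-2}e^{C/T}\big)>0.$$

*(a) $\mathbb P(\tau^*\le T)\ge p(T)$ for all $0<T\le1$.*

*(b) $\mathbb P(\tau^*>n)\le(1-p(1))^n$ for all $n\in\mathbb N$. In particular, almost surely all solutions blow up by a common finite time. For $\sigma\le1$ we have $\mathbb E\tau^*\le e^{C'/\sigma^2}$, with $C'$ independent of $\sigma$.*

*(c) Almost surely, for all $h_0\in X$ and $0<\rho\le1$,*
$$\limsup_{t\uparrow\tau(h_0)}\ \max_{r\le\rho}|h(t,r)|\ge\pi .$$

*(d) Almost surely, every weak solution has infinitely many singular times. More precisely,*
$$\liminf_{t\to\infty}\ t^{-1}\,\#\{\text{singular times in }(0,t]\}\ge p(1)/2 .$$

Since $\frac12\int_{|x|<\rho}|\nabla u|^2\ge2\pi\int_0^\rho|h_r\sin h|\,dr$, part (c) shows that energy at least $4\pi$ concentrates at the origin. Hence every $H^\beta$ norm of $u$ with $\beta>1$ is unbounded as $t\uparrow\tau$. Part (d) contrasts with the deterministic flow, where Struwe's solution has finitely many singular times [St].

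The uniformity in the data comes from the next estimate, which appears to be new even without noise. Theorem 9 below is the version with forcing.

**Theorem 2.** *There is an absolute constant $C$ with the following property. Let $0<T\le1$, and let $h\in C([0,T]\times[0,1])$ solve (1) with $k=1$ and $W=0$. Then $\|h(T)\|_\infty\le e^{C/T}$, whatever the initial and boundary values are.*

This also removes the sign assumption from Xiang's result. Any boundary control that equals a constant $\gamma$ on $[T/2,T]$, with $|\gamma|>e^{2C/T}$, forces blow-up by time $T$ for every initial datum.

The hypothesis $W\ne0$ in Theorem 1 is necessary, since otherwise $h\equiv0$ is a global solution. The next theorem shows that $k=1$ is also necessary, and that the bounds have the right form.

**Theorem 3.** *Assume (2).*

*(a) If $k\ge2$, then almost surely $\tau(h_0)=\infty$ for all $h_0\in X$.*

*(b) Let $k=1$. There are $C_1,c>0$, independent of $\sigma$, such that $\mathbb P(\tau(0)>n)\ge q(C_1\sigma)^n$ for all $n$, and $\mathbb E\tau(0)\ge e^{c/\sigma^2}$ for small $\sigma$.*

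*(c) Let $k=1$, fix $\sigma$, and suppose that all $g_j$ vanish on some $[0,r_0]$ with $0<r_0<1$. Then $\mathbb P(\tau(0)\le T)\le\exp(-e^{c/T})$ for some $c>0$ and all small $T$.*

The flow without symmetry, discussed in [H, Closing remark 3.2], is not treated here.

### 1.4 Method

We stack subsolutions of Chang–Ding–Ye type to show that a continuous solution cannot remain large at a small radius (§3). Away from the origin the nonlinearity is bounded. Together these facts show that a solution of size $M$ is close to a solution of the linear heat equation whose value at the origin is only $O(M^{2/3})$ (§4).

The radial heat equation can be observed from the origin, because no radial eigenfunction vanishes there. This improves $M$ to $M^{5/6}$, and iteration gives the universal bound (§5). The same observability shows that a large push in any single direction $g_j\neq0$ is felt at the origin and causes blow-up (§6).

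As in [dBD, H], we pass from a deterministic control to the noise through the support of its law. We do not need the recurrence property that was the obstacle in [H].

## 2. Pathwise reduction

Differential equations and inequalities are understood in distributions in the region $0<r<1$. Constants $C$ may change from line to line. They are absolute in §§3–5.

We use the weak maximum principle in the following form. Let $O\subset(a,b)\times(0,1)$ be open and $d\in C(\overline O)$. If $(\partial_t-L)d\le0$ in $O$ and $d\le0$ on $\partial O\cap\{t<b\}$, then $d\le0$ in $O$. This follows from the classical statement by regarding $d$ as a radial function in the plane and mollifying.

A *subsolution* on $[a,b]\times[0,\rho]$ is a continuous function $w$ such that $w(t,0)\in\pi\mathbb Z$ and $w_t\le\mathcal N(w)$. A *supersolution* satisfies the reverse inequality. The constants $n\pi$ and the functions $2\arctan(cr^k)$ are stationary solutions.

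**Lemma 4 (comparison).** *Let $w_1$ be a subsolution and $w_2$ a supersolution on $[a,b]\times[0,\rho]$. If $w_1\le w_2$ on $\{t=a\}\cup\{r=0\}\cup\{r=\rho\}$, then $w_1\le w_2$ everywhere.*

*Proof.* Write $w_i(t,0)=n_i\pi$, so that $n_1\le n_2$. Choose $\rho_0>0$ with $|w_i-n_i\pi|\le\pi/4$ for $r\le\rho_0$. Let $O$ be the set of interior points where $w_1>w_2$.

At a point of $O$ with $r\le\rho_0$ we must have $n_1=n_2$, and therefore $\sin2w_1\ge\sin2w_2$. For $r>\rho_0$ the nonlinearity is Lipschitz with constant $k^2\rho_0^{-2}$. Hence

$$(\partial_t-L)(w_1-w_2)\le k^2\rho_0^{-2}(w_1-w_2)\quad\text{in }O.$$

The maximum principle for $e^{-k^2t/\rho_0^2}(w_1-w_2)$ shows that $O$ is empty. ∎

Let $z\in C([a,b];X_0)$. A *$z$-solution on $[a,b]$* is a function $h\in C([a,b]\times[0,1])$ such that $h(t,0)=0$, $h(t,1)$ is constant, and

$$(\partial_t-A)(h-z)=k^2F(h)/r^2.$$

An equivalent form of this equation is

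$$(\partial_t-L)(h-z)=k^2\,\frac{z-\frac12\sin2h}{r^2}.\tag{3}$$

Since $(\partial_t-A)Z_a=\partial_tW$, a solution of (1) that is continuous on $[a,b]\times[0,1]$ is a $\sigma Z_a$-solution there. If $h$ is a $z$-solution, then $-h$ is a $(-z)$-solution.

The next lemma removes the noise using the monotonicity of $F$. A related use of this monotonicity appears in [H, §3].

**Lemma 5.** *Let $h$ be a $z$-solution on $[a,b]$ with $|z|\le\kappa r^k$. Put $w_\pm=h-z\pm\kappa r^k$. Then $w_+$ is a subsolution, $w_-$ is a supersolution, and*

$$h-2\kappa r^k\le w_-\le h\le w_+\le h+2\kappa r^k.$$

*Moreover,*

$$\|h(t)\|_\infty\le\|h(a)\|_\infty+2\kappa+\pi\qquad(a\le t\le b).\tag{4}$$

*Proof.* The chain of inequalities is immediate. As $Ar^k=0$ in $(0,1)$, we have $(\partial_t-A)w_\pm=k^2F(h)/r^2$. Also $F(w_-)\le F(h)\le F(w_+)$. This gives the two differential inequalities.

For (4), compare $w_+$ with the least multiple of $\pi$ that is at least $\|h(a)\|_\infty+2\kappa$. Then do the same for $-h$. ∎

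In §§3–6 we take $k=1$.

## 3. A staircase of subsolutions

We use a version of the subsolution of [CDY] that starts from a completely flat bubble. Put

$$\theta(r)=2\arctan(r^{3/2}/3),\qquad \mu'=\tfrac15(1+\mu^2)^{3/4},\quad\mu(0)=0.$$

Then $0\le\theta<1$ on $[0,1]$, and $\mu(t)\uparrow\infty$ as

$$t\uparrow T_0:=5\int_0^\infty(1+\mu^2)^{-3/4}d\mu\le15 .$$

Let $Q(t,r)=2\arctan(\mu(t)r)$ and $\psi=Q+\theta$. We claim that $\psi_t\le\mathcal N(\psi)$ on $(0,T_0)\times(0,1)$.

A function $f=2\arctan(cr^p)$ satisfies $r^2Lf=p^2\sin f\cos f$. Therefore

$$r^2\mathcal N(\psi)=\sin\theta\,\big[\tfrac94\cos\theta-\cos(2Q+\theta)\big].$$

On $[0,1]$ we have $\cos\theta\ge\frac45$ and $\sin\theta\ge\frac35r^{3/2}$, so $\mathcal N(\psi)\ge\frac{12}{25}r^{-1/2}$. On the other hand,

$$\psi_t=\frac{2\mu'r}{1+\mu^2r^2}=\frac25\,r^{-1/2}\,\frac{(r^2+\mu^2r^2)^{3/4}}{1+\mu^2r^2}\le\frac25\,r^{-1/2}.$$

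This proves the claim. For $r>0$, the function $\psi$ moves from $\theta$ to $\pi+\theta$ in time $T_0$, so it can be iterated.

**Lemma 6.** *Let $M\ge1$, $0<\rho\le1$ and $I=[t_1-45M\rho^2,t_1]$. Let $h$ be a $z$-solution on $I$ with $|h|\le M$ and $|z|\le\kappa r$, where $2\kappa\rho\le1$. Then*

$$\min_{t\in I}|h(t,\rho)|<6,\tag{5}$$

$$\max_{r\le\rho}|h(t_1,r)|\le\max_{t\in I}|h(t,\rho)|+6.\tag{6}$$

*Proof.* Put $n_0=-\lceil(M+2)/\pi\rceil$. Then $1-n_0\le3M$, and $w_-\ge h-1\ge n_0\pi+1$ on $I\times[0,\rho]$. We first show that for every integer $n$ with $n_0\le n\le1$,

$$w_-(\cdot,\rho)\ge n\pi+1\text{ on }I\quad\Longrightarrow\quad w_-(t_1,\cdot)\ge n\pi\text{ on }(0,\rho].\tag{7}$$

For $n_0\le j\le n$ let $s_j=t_1-(n-j)T_0\rho^2$. These times lie in $I$. We prove by induction that $w_-(s_j,r)\ge j\pi+\theta(r/\rho)$ for $0<r\le\rho$. This holds for $j=n_0$.

Suppose it holds for some $j<n$. The subsolution

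$$j\pi+\psi\big((t-s_j)/\rho^2,\ r/\rho\big)$$

lies below $w_-$ at $t=s_j$. At $r=0$ it equals $j\pi\le0=w_-$. At $r=\rho$ it is at most $(j+1)\pi+1\le n\pi+1$. By Lemma 4 it lies below $w_-$ for $s_j\le t<s_{j+1}$. Letting $t\uparrow s_{j+1}$ at fixed $r>0$ completes the induction and proves (7).

Suppose (5) fails. By continuity and symmetry we may assume $h(\cdot,\rho)\ge6$ on $I$. Then (7) with $n=1$ gives $h(t_1,r)\ge\pi$ for $0<r\le\rho$. This contradicts continuity at $r=0$.

For (6), let $K=\max_I|h(\cdot,\rho)|\le M$ and $n=-\lceil(K+2)/\pi\rceil$. By (7), $h(t_1,r)\ge n\pi\ge-K-6$ for $0<r\le\rho$. The same argument applies to $-h$. ∎

## 4. Comparison with the linear heat equation

Let $P_t$ be the Dirichlet heat semigroup of the unit disc, acting on radial functions. Its generator is $L$, with no condition at the origin.

Let $g\in V^s$ with $s>1$. Since $\|g\|_{V^1}^2=\int_0^1(g_r^2+g^2/r^2)\,r\,dr$, the function $g$ is continuous on $[0,1]$, and $g(1)=0$. Define

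$$z_g(t)=\int_0^te^{t'A}g\,dt',\qquad y_g(t)=\int_0^tP_{t'}g\,dt'.$$

The path $z_g$ is continuous in $V^{s+2}\subset X_0$. Call $g$ *normalized* if $\|g\|_\infty\le1$ and $\|z_g(t)\|_X\le1$ for $t\le1$. Every $g\in V^s$ has a normalized positive multiple.

**Proposition 7.** *Let $g$ be normalized, $m\ge0$ and $0<\delta\le1$. Let $h$ be a $z$-solution on $[0,\delta]$, where $z=\zeta+mz_g$ and $|\zeta|\le r$. Let $y$ solve the heat equation in the disc with initial value $h(0)-\zeta(0)$ and constant boundary value $h(0,1)$. Put*

$$Y=y+my_g,\qquad M=\|h(0)\|_\infty+m+1.$$

*Then*

$$|Y(t,0)|\le C\delta^{-1}M^{2/3}\qquad(\delta/4\le t\le\delta),\tag{8}$$

$$\|h(\delta)\|_\infty\le\max_{3\delta/4\le t\le\delta}\|Y(t)\|_\infty+C\delta^{-1}M^{2/3}.\tag{9}$$

*Proof.* We have $|z|\le\kappa r$ with $\kappa=m+1\le M$. By (4), $|h|\le6M$. Also $|y|\le\|h(0)\|_\infty+1$ and $|y_g|\le1$, so $|Y|\le M$.

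*Step 1: the error away from the origin.* The function $D=h-\zeta-Y$ vanishes at $t=0$ and at $r=1$, and $|D|\le9M$. We have $(\partial_t-L)z_g=g-z_g/r^2$ and $(\partial_t-L)Y=mg$. Together with (3) this gives

$$(\partial_t-L)D=\frac{\zeta-\frac12\sin2h}{r^2},\qquad\text{so}\qquad|(\partial_t-L)D|\le\frac2{r^2}.$$

Put $\ell=\log(1/r)$, $K=3\sqrt M$ and $\Phi=2K\ell-\ell^2$. On the annulus $0\le\ell\le K$ we have $\Phi\ge0$ and $-L\Phi=2/r^2$. On its inner boundary, $\Phi=K^2=9M$. The maximum principle gives $|D|\le\Phi\le2K\ell$ on the annulus. For $\ell\ge K$ we have $|D|\le K^2\le2K\ell$ directly. Thus

$$|h-Y|\le1+6\sqrt M\log(1/r).$$

Choose $\rho=\delta/(50M)$. Since $\log(50M/\delta)\le C(M/\delta)^{1/6}$, we obtain

$$|h-Y|\le C\delta^{-1}M^{2/3}\quad\text{on }[0,\delta]\times[\rho,1].\tag{10}$$

*Step 2: regularity of $Y$.* Interior estimates for the heat equation give $|y_t|+|y_r|\le CM/\delta$ on $[\delta/8,\delta]\times[0,\frac12]$. They also give $|\partial_rP_tg|\le Ct^{-1/2}$ for $r\le\frac12$ and $t\le1$. Moreover $|\partial_ty_g|=|P_tg|\le1$. Hence

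$$|Y_t|+|Y_r|\le CM/\delta\quad\text{on }[\delta/8,\delta]\times[0,\tfrac12].\tag{11}$$

*Step 3: conclusion.* We have $2\kappa\rho\le1$ and $45(6M)\rho^2\le\delta/(8M)$. So Lemma 6, with $6M$ in place of $M$, applies with any $t_1\in[\delta/4,\delta]$.

By (5) there is $t'\in[t_1-\delta/(8M),t_1]$ with $|h(t',\rho)|<6$. By (10), $|Y(t',\rho)|\le C\delta^{-1}M^{2/3}$. By (11), $|Y(t_1,0)-Y(t',\rho)|\le C$. This proves (8).

For $r\ge\rho$, the bound (9) follows from (10). For $r\le\rho$, use (6) with $t_1=\delta$ and then (10) at $r=\rho$. ∎

## 5. The universal bound

The next lemma is an observability estimate of the kind given by the moment method of Fattorini and Russell [FR]. We include a direct proof.

**Lemma 8.** *Let $0<\delta\le1$. Let $y$ be a radial solution of the heat equation in the disc for $0\le t\le\delta$, continuous on the closed cylinder and with constant boundary value. Suppose $|y|\le M$, and $|y(t,0)|\le\varepsilon$ for $\delta/4\le t\le\delta/2$. Then*

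$$\|y(t)\|_\infty\le e^{C/\delta}\sqrt{\varepsilon M}\qquad(3\delta/4\le t\le\delta).$$

*Proof.* It suffices to treat $0<\varepsilon\le M$. Let $x_1<x_2<\dots$ be the positive zeros of the Bessel function $J_0$. They satisfy $(n-\frac14)\pi<x_n<(n-\frac18)\pi$ [Wa, Ch. 15]. Put $x_0=0$ and $\lambda_n=x_n^2$. Then $|\lambda_n-\lambda_l|\ge(n-l)^2$, and in particular $\lambda_n\ge n^2$. We have

$$y(t,r)=\sum_{n\ge0}c_ne^{-\lambda_nt}J_0(x_nr)\qquad(t>0),$$

where $c_0$ is the boundary value. Recall that $|J_0|\le1=J_0(0)$. Since $J_0\ge\frac12$ on $[0,1]$, the $L^2(r\,dr)$ norm of $J_0(x_n\cdot)$ is at least $c/x_n$ for $n\ge1$. Hence $|c_n|\le C(n+1)M$.

Fix an integer $N\ge1$. From $n^2\delta/4\ge5n-25/\delta$ we get

$$R:=\sum_{n>N}|c_n|e^{-\lambda_n\delta/4}\le e^{C/\delta}e^{-4N}M.$$

The function $f(t)=\sum_{n\le N}c_ne^{-\lambda_nt}$ satisfies $|f|\le\varepsilon+R$ on $[\delta/4,\delta/2]$.

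Put $\eta=\delta/(4N)$. For $0\le n\le N$ consider the polynomial

$$\Pi_n(\xi)=\prod_{0\le l\le N,\ l\ne n}(\xi-e^{-\lambda_l\eta})=\sum_{i=0}^Na_i\xi^i .$$

Then $\sum_i|a_i|\le2^N$ and

$$\sum_{i=0}^Na_if(\delta/4+i\eta)=c_ne^{-\lambda_n\delta/4}\,\Pi_n(e^{-\lambda_n\eta}).$$

Each factor of $\Pi_n(e^{-\lambda_n\eta})$ has modulus at least $e^{-\lambda_n\eta}(1-e^{-\eta(n-l)^2})$. By comparison with an integral,

$$-2\sum_{i\ge1}\log(1-e^{-\eta i^2})\le-\frac2{\sqrt\eta}\int_0^\infty\log(1-e^{-x^2})\,dx\le C\sqrt{N/\delta}\le N+C/\delta .$$

Therefore $|\Pi_n(e^{-\lambda_n\eta})|\ge e^{-\lambda_n\delta/4}e^{-N-C/\delta}$, and

$$|c_n|e^{-\lambda_n\delta/2}\le e^{2N+C/\delta}(\varepsilon+R)\qquad(n\le N).$$

Since $\sum_ne^{-\lambda_n\delta/4}\le C/\delta$, for $t\ge3\delta/4$ we obtain

$$\|y(t)\|_\infty\le\sum_{n\le N}|c_n|e^{-3\lambda_n\delta/4}+R\le e^{C/\delta}\big(e^{2N}\varepsilon+e^{-2N}M\big).$$

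Finally, choose $N\ge1$ with $e^{4(N-1)}\le M/\varepsilon<e^{4N}$. ∎

**Theorem 9.** *Let $0<T\le1$, and let $h$ be a $z$-solution on $[0,T]$ with $|z|\le r$. Then $\|h(T)\|_\infty\le e^{C/T}$, with $C$ absolute.*

The case $z=0$ is Theorem 2. The iteration in the proof is in the spirit of Lebeau–Robbiano [LR].

*Proof.* Put $M(t)=1+\|h(t)\|_\infty$. Apply Proposition 7 with $m=0$ on a subinterval $[t,t+\delta]\subset[0,T]$. By (8), Lemma 8 applies to $Y=y$ with $M=M(t)$ and $\varepsilon=C\delta^{-1}M(t)^{2/3}$. Inserting its conclusion in (9) gives

$$M(t+\delta)\le e^{C/\delta}M(t)^{5/6}.$$

With $t_n=T/(n+1)$ this becomes

$$\log M(t_n)\le\frac{C(n+1)(n+2)}T+\frac56\log M(t_{n+1}).$$

Iterate this inequality starting from $n=0$. The function $M$ is bounded on $[0,T]$, so $(5/6)^n\log M(t_n)\to0$. Hence

$$\log M(T)\le\frac CT\sum_{n\ge0}(n+1)(n+2)(5/6)^n\le\frac{C'}T.\qquad∎$$

## 6. Proof of Theorem 1

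The next proposition gives a ball of forcing paths for which no continuous solution exists, whatever its data.

**Proposition 10.** *Let $g\ne0$ be normalized. There is $C_g>0$ with the following property. Let $0<T\le1$, $m=e^{C_g/T}$ and $z\in C([0,T];X_0)$, and suppose that*

$$\sup_{0\le t\le T}\big\|z(t)-m\,z_g\big((t-T/2)_+\big)\big\|_X\le1.\tag{12}$$

*Then there is no $z$-solution on $[0,T]$.*

*Proof.* Put $\delta=T/2$ and $a=\max_{\delta/4\le t\le\delta}|y_g(t,0)|$.

We first bound $a$ from below. The function

$$\tilde y(t)=y_g(t+\delta/2)-y_g(t)=P_t\,y_g(\delta/2)$$

solves the Dirichlet heat equation. It satisfies $|\tilde y|\le1$, and $|\tilde y(t,0)|\le2a$ for $\delta/4\le t\le\delta/2$. Lemma 8 gives $\|\tilde y(\delta)\|_\infty\le e^{C/\delta}\sqrt{2a}$.

Since $g\ne0$, there is $n\ge1$ with $\langle g,J_0(x_n\cdot)\rangle\ne0$ in $L^2(r\,dr)$. Then

$$\langle\tilde y(\delta),J_0(x_n\cdot)\rangle=\langle g,J_0(x_n\cdot)\rangle\int_\delta^{3\delta/2}e^{-\lambda_nt}dt,$$

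so $\|\tilde y(\delta)\|_\infty\ge c_g\delta$ with $c_g>0$. It follows that $a\ge e^{-C_g'/T}$, with $C'_g$ depending only on $g$.

Now suppose that (12) holds for some $m\ge1$ and that $h$ is a $z$-solution on $[0,T]$. On $[0,\delta]$ we have $|z|\le r$, so Theorem 9 gives $\|h(\delta)\|_\infty\le e^{C/T}$.

Apply Proposition 7 on $[\delta,2\delta]$. In its notation, $|y|\le e^{C/T}$ and $M\le e^{C/T}m$. So (8) yields

$$ma\le e^{C/T}m^{2/3}.$$

Thus $m\le e^{3(C+C_g')/T}$. Any $C_g>3(C+C_g')$ has the required property. ∎

**Proof of Theorem 1(a).** Choose $j$ with $g_j\ne0$, and $c>0$ such that $g=cg_j$ is normalized. Let $m=e^{C_g/T}$, and let $G$ be the event that $z=\sigma Z_0$ satisfies (12). A solution with $\tau(h_0)>T$ is a $\sigma Z_0$-solution on $[0,T]$. By Proposition 10, therefore, $\tau^*\le T$ on $G$.

Put $f=(cm/\sigma)\mathbf 1_{[T/2,T]}$. Adding $\int_0^tf$ to $B_j(t)$ adds $mz_g((t-T/2)_+)$ to $\sigma Z_0(t)$. Let $E=\{\sup_{t\le T}\|\sigma Z_0(t)\|_X\le1\}$. The Cameron–Martin formula gives

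$$\mathbb P(G)=e^{-\frac12\int f^2}\,\mathbb E\big[\mathbf 1_E\,e^{-\int f\,dB_j}\big].$$

The event $E$ is unchanged when all the Brownian motions change sign. So the expectation equals $\mathbb E[\mathbf 1_E\cosh\int f\,dB_j]$, which is at least $\mathbb P(E)\ge q(\sigma)$. Also $\frac12\int f^2=c^2m^2T/(4\sigma^2)\le\sigma^{-2}e^{C/T}$. Hence $\mathbb P(G)\ge p(T)$.

**Proof of (b).** Take $T=1$. For integers $n\ge0$, let $G_n$ be the event that $z=\sigma Z_n(n+\cdot)$ satisfies (12). The event $G_n$ depends only on the increments of the noise on $[n,n+1]$. So these events are independent, and they have the same probability, which is at least $p(1)$.

On $G_n$ there is no $\sigma Z_n$-solution on $[n,n+1]$, and hence $\tau^*\le n+1$. This gives $\mathbb P(\tau^*>n)\le(1-p(1))^n$ and $\mathbb E\tau^*\le1/p(1)$. For $\sigma\le1$ we have $q(\sigma)\ge q(1)$, which gives the last assertion.

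**Proof of (c).** By (b), $\tau=\tau(h_0)$ is finite. Suppose that $|h|\le\pi-2\eta$ on $[t_0,\tau)\times[0,\rho]$ for some $\eta>0$ and $t_0<\tau$. Put $\kappa=\sup_{t\le\tau}\|\sigma Z_0(t)\|_X$, and decrease $\rho$ so that $2\kappa\rho\le\eta$.

Then $w_+\le\pi-\eta$ on $[t_0,\tau)\times[0,\rho]$, and $w_+(t_0,r)\le Kr$ for some $K>0$. For large $b$, concavity gives $2\arctan(br)\ge\min(Kr,\pi-\eta)$ for all $r\ge0$. Lemma 4 then gives $h\le w_+\le2br$ on $[t_0,\tau)\times[0,\rho]$.

The same argument bounds $-h$, and (4) bounds $|h|$ for $r\ge\rho$. So $\|h(t)\|_X$ stays bounded as $t\uparrow\tau$, a contradiction.

**Proof of (d).** Suppose a weak solution has no singular time in $[n,n+1]$, where $n\ge1$. Then $u$ extends continuously to the closed cylinder over $[n,n+1]$. By the rotational symmetry, $u(t,0)$ is a pole. Hence $\sin h(t,r)\to0$ as $r\to0$, uniformly in $t\in[n,n+1]$.

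The sets $[n,n+1]\times(0,\rho]$ are connected, so $h(t,r)\to l\pi$ uniformly for a single integer $l$. The differential equation in (1) is invariant under $h\mapsto h-l\pi$. Therefore $h-l\pi$ is a $\sigma Z_n$-solution on $[n,n+1]$, which is impossible on $G_n$.

Thus on $G_n$ every weak solution has a singular time in $[n,n+1]$. Each time lies in at most two of these intervals. The strong law of large numbers for the variables $\mathbf 1_{G_n}$ completes the proof. ∎

**Remark 11 (agreement with the blow-up time of [H]).** Under the hypotheses of [H, Theorem 1.2], let $\tau^\beta$ be the lifetime in $V^\beta$. Since $V^\beta\subset X_0$ and the mild equations coincide, $\tau^\beta\le\tau$. This already transfers Theorem 1(a) and (b) to $\tau^\beta$.

In fact $\tau^\beta=\tau$. Otherwise $|h|\le Cr$ on $[0,\tau^\beta]$. The function $b=F(h)/r^2$ then vanishes at $r=1$ and satisfies $|b|\le Cr$ and $|b_r|\le C(1+|h_r|)$. Duhamel's formula bounds $h$ in $V^1$, so $b$ is bounded in $V^1$. A second application bounds $h$ in $V^{\beta_1}$ for $2<\beta_1<\min(\beta,3)$. This contradicts [H, Theorems 1.1 and 1.2], by which all these norms are unbounded as $t\uparrow\tau^\beta$.

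## 7. Proof of Theorem 3

**(a)** Barriers were used for $k\ge2$ in [GS]. To cover arbitrary data and noise we use a tower of bubbles.

Suppose $\tau=\tau(h_0)<\infty$. On $[0,\tau]\times[0,1]$, define $\psi_0=0$, $K_0=0$, and

$$Q_n=2\arctan\big(e^{2k^2K_nt}r^k\big),\qquad\psi_{n+1}=\psi_n+Q_n,\qquad K_{n+1}=K_n+2e^{2k^2K_n\tau}.$$

By induction, $nr^k\le\psi_n\le K_nr^k$. We claim that each $\psi_n$ is a supersolution. This is clear for $n=0$.

We have $\mathcal N(Q_n)=0$, $\sin Q_n\ge0$ and $\partial_tQ_n=2k^2K_n\sin Q_n$. The identity

$$\sin2a+\sin2b-\sin(2a+2b)=4\sin a\,\sin b\,\sin(a+b)$$

gives

$$\mathcal N(\psi_{n+1})=\mathcal N(\psi_n)+\frac{2k^2}{r^2}\sin Q_n\,\sin\psi_n\,\sin\psi_{n+1}.$$

Because $k\ge2$, we have $|\sin\psi_n|\le K_nr^2$. If $\psi_n$ is a supersolution, it follows that

$$\mathcal N(\psi_{n+1})\le\partial_t\psi_n+2k^2K_n\sin Q_n=\partial_t\psi_{n+1}.$$

This proves the claim.

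Let $\kappa=\sup_{t\le\tau}\|\sigma Z_0(t)\|_X$, and take an integer $n\ge\|h_0\|_X+\kappa$. Then $w_+\le nr^k\le\psi_n$ at $t=0$, at $r=0$ and at $r=1$. Lemmas 4 and 5 give $h\le w_+\le K_nr^k$ for $t<\tau$. The same bound holds for $-h$. So $\|h(t)\|_X\le K_n$ for $t<\tau$, a contradiction.

**(b)** The variables $S_i=\sup_{i\le t\le i+1}\|Z_i(t)\|_X$ are independent copies of $S$. For an integer $l\ge0$ and $t\in[l,l+1]$,

$$Z_0(t)=Z_l(t)+\sum_{0\le i<l}e^{(t-i-1)A}Z_i(i+1).$$

The semigroup decays exponentially on $X_0$. Hence $\sup_{t\le n}\|Z_0(t)\|_X\le C_1\max_{i<n}S_i$, with $C_1$ absolute. So with probability at least $q(C_1\sigma)^n$ we have $|\sigma Z_0|\le r$ on $[0,n]$.

On this event, take $h_0=0$ and apply Lemma 5 with $\kappa=1$. At $t=0$, at $r=0$ and at $r=1$ we have $w_+=r\le2\arctan r$. Lemma 4 and symmetry give $|h|\le2r$ for $t\le n$, $t<\tau(0)$. Therefore $\tau(0)>n$.

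Writing $q_1=q(C_1\sigma)$, we get $\mathbb P(\tau(0)>n)\ge q_1^n$ and $\mathbb E\tau(0)\ge\sum_{n\ge1}q_1^n$. Fernique's bound gives $1-q_1\le Ce^{-c/\sigma^2}$, and the last claim follows.

**(c)** Let $h_0=0$ and $T\le1$. On $0<r<r_0$ the solution satisfies $h_t=\mathcal N(h)$. By (4), $|h|\le2\sigma S+\pi$ for $t\le T$, $t<\tau(0)$. Put $K=8/r_0^2$, and for $0\le t\le T$ let

$$\Psi=rH,\qquad H(t,r)=e^{K(t-1)}\frac{T^2}{(2T-t)^2}\exp\Big(\frac{r^2}{4(2T-t)}-\frac{r_0^2}{16T}\Big).$$

The function $e^{-Kt}H$ solves the radial heat equation in $\mathbb R^4$, so $(\partial_t-A)\Psi=K\Psi$.

For $r\le r_0/2$ we have $H\le1$, and so $F(\Psi)/r^2\le\frac23rH^3\le K\Psi$. For $r\ge r_0/2$ we have $F(\Psi)/r^2\le2\Psi/r^2\le K\Psi$. Thus $\Psi$ is a supersolution. It also satisfies

$$\Psi(t,r_0)\ge\Lambda_T:=\tfrac14r_0e^{-K}e^{r_0^2/(16T)}.$$

If $2\sigma S+\pi\le\Lambda_T$, then Lemma 4 gives $|h|\le\Psi$ for $r\le r_0$. In that case $\|h(t)\|_X$ stays bounded for $t\le T$, $t<\tau(0)$, so $\tau(0)>T$. By Fernique's bound, for small $T$,

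$$\mathbb P(\tau(0)\le T)\le\mathbb P(2\sigma S+\pi>\Lambda_T)\le C\exp\big(-c'e^{r_0^2/(8T)}\big)\le\exp(-e^{c/T}).\qquad∎$$
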